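\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\underline{Remark}}
\newtheorem{example}[theorem]{\underline{Example}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathbf D}
\newcommand{\Pred}{\mathcal P}
\newcommand{\Act}{\mathcal S}
\newcommand{\e}{\epsilon}
\newcommand{\pt}{\partial}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sign}{\mathrm{sign}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Stochastic Hamilton's Principle for Arbitrary\\ Second-Order Lagrangians}
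\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

\begin{abstract}
The stochastic Hamilton's principle of Huang and Zambrini concerns diffusions with a prescribed diffusion tensor on a compact Riemannian manifold. It leads to the Hamilton-Jacobi-Bellman (HJB) equation when the momentum is assumed to be a gradient. We prove a principle for every smooth Lagrangian of the drift and the diffusion tensor, on every manifold, and for It\^o processes which need not be Markov. With fixed endpoints, stationarity is equivalent to a stochastic Euler-Lagrange equation which contains the second-order Maxwell relations. With fixed marginal laws, every locally bounded nondegenerate stationary process has a global Hamilton's principal function, whether the diffusion tensor is free or prescribed. For a prescribed tensor and a hyperregular Lagrangian, or a free tensor and a strongly convex one, a process is stationary exactly when it is the diffusion generated by a smooth solution of the HJB equation. For a free tensor and an arbitrary Lagrangian, the principal function is $C^{1,1}$ in space, and we show that it can fail to be $C^2$.
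\bigskip\\
\textbf{AMS 2020 Mathematics Subject Classification:} 70L10, 49K45, 35F21, 49Q22.\\
\textbf{Keywords and Phrases:} Stochastic Hamilton's principle, second-order Lagrangians, Hamilton-Jacobi-Bellman equations, Maxwell relations, Schr\"odinger's problem.
\end{abstract}

\section{Introduction}

Hamilton's principle and the Hamilton-Jacobi equation meet in an observation of Carath\'eodory. A family of curves consists of extremals as soon as the Lagrangian, after subtraction of a total time derivative $dS/dt$, vanishes together with its differential along them. In classical mechanics the converse is only local, because extremals focus. Schr\"odinger's problem \cite{Leo14} suggests that noise removes this defect, since its solution is governed by a globally defined solution of a heat equation.

Huang and Zambrini \cite{HZ} built a stochastic geometric mechanics around this example, using the second-order differential geometry of Schwartz and Meyer; see \cite[Section 3.5]{DGHH} for a recent account. Their Hamiltonians are arbitrary functions on the second-order cotangent bundle, but their Lagrangian theory is narrower. The manifold is compact and Riemannian, the diffusion tensor is the inverse metric, and the Lagrangian is lifted from a regular classical one. Their stochastic Hamilton's principle \cite[Theorem 7.16]{HZ} then gives a stochastic Euler-Lagrange (S-EL) equation for diffusions. This equation is equivalent to the HJB equation provided the momentum is already known to be of the form $dS$ \cite[Theorems 7.18 and 7.22]{HZ}. Likewise, the second-order Maxwell relations enter their Hamilton's equations as an added integrability condition \cite[Section 6.2]{HZ}. Three questions remain:
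\begin{itemize}
\item Can every function of the drift and the diffusion tensor serve as a Lagrangian, without a metric, a connection or a constraint?
\item Are the Maxwell relations a consequence of the variational principle?
\item Does stationarity alone produce the function $S$, for a process which is not assumed to be Markov or to minimize the action?
\end{itemize}

We answer all three affirmatively. The first two are settled by Theorem \ref{thm-pinned}, for variations which fix the endpoints of each path. Theorem \ref{thm-pinned-R} is its counterpart in the setting of \cite{HZ}. The third is settled by our main result, Theorem \ref{thm-main}, for variations which fix the initial and final laws, as in Schr\"odinger's problem. It says that Carath\'eodory's condition is globally \emph{necessary} for nondegenerate processes. No compactness is required of the manifold, and no convexity, growth or invertibility of the Legendre transform is required of the Lagrangian. The process is assumed to have locally bounded characteristics, which is the analog of considering Lipschitz extremals. Under the usual assumptions on the Legendre transform, the Markov property and the smoothness of the generator become conclusions.

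Several earlier works are close to ours. In Euclidean space, Lassalle and Cruzeiro \cite{LC} proved a least action principle for laws of semimartingales, with Lagrangians depending on the diffusion matrix. Their variations have finite variation, so their Euler-Lagrange condition leaves the martingale part of the momentum undetermined. For convex problems in Euclidean space, a relation between this martingale part and the Lagrangian goes back to Bismut \cite{Bis}. For minimizers of convex costs with given marginals, the HJB equation arises by duality in the work of Mikami and Thieullen \cite{MT} and Tan and Touzi \cite{TT}. Attainment of the dual problem is a separate matter, recently settled for a particular cost in \cite{HLMPT}. Cheridito, Soner, Touzi and Victoir \cite{CSTV} proved that solutions of second-order backward SDEs are functions of the state. They assume a comparison principle and a modulus of continuity for the second-order coordinate, neither of which is available here.

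We also borrow ideas. Variations by rotations of the noise are the tangent processes of Cruzeiro and Malliavin \cite{CM}. Occupation measures are used as in stochastic Mather theory \cite{Gom}, and their derivatives as in the deterministic work of R\'ios-Zertuche \cite{RZ}, who obtains a Hamilton-Jacobi equation without regularity. Gluing pasts to futures is the standard way to show that entropy minimizers are Markov \cite{Leo14,BL}, and the splitting of a potential into two terms is familiar from \cite{RT}. Here the gluing is turned into a first-order variation. The regularity of $S$ is then obtained by steering the process, before any equation for $S$ is known.

The paper is arranged as follows.

Section \ref{sec-2} defines the processes and their variations, and constructs two elementary kinds of variations, called displacements and splices.

Section \ref{sec-3} treats fixed endpoints and derives the S-EL equation together with the Maxwell relations.

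Section \ref{sec-4} contains the steering lemma, and Section \ref{sec-5} the main theorem and its proof.

Section \ref{sec-6} returns to Schr\"odinger's problem, shows by examples that the statements are sharp, and ends with a Noether's theorem which includes its converse.

\subsection{List of main notations}

\begin{center}
\begin{tabular}{ll}
\hline
$\mathcal T^OM$, $\mathcal T^{S*}M$ & Second-order tangent and cotangent bundles, as in \cite{HZ}\\
$(x,b,a)$, $(x,p,o)$ & Canonical coordinates on these bundles\\
$jX=(DX,QX)$, $\hat X$ & Jet (drift and diffusion tensor) and martingale part of $X$\\
$\D_t$ & Total mean derivative\\
$\mathbb FL$ & Fiber derivative of $L$\\
$m$, $\nu$ & Occupation measures of $(t,jX_t)$ and of $(t,X_t)$\\
$\Act$, $S$ & Action functional and Hamilton's principal function\\
\hline
\end{tabular}
\end{center}

\section{It\^o processes and their variations}\label{sec-2}

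Let $M$ be a connected smooth $d$-dimensional manifold without boundary, and let $T>0$. Probability spaces are standard, and filtrations $\{\Pred_t\}$ satisfy the usual conditions. Different processes may live on different spaces.

\subsection{Jets and Lagrangians}

A second-order tangent vector at $x$ is an operator $A=b^i\pt_i+\frac12a^{ij}\pt_i\pt_j$ at $x$, with $a$ symmetric. These form a vector space $\mathcal T^O_xM\supset T_xM$. An element $\alpha=(p,o)$ of its dual $\mathcal T_x^{S*}M$ acts by $\langle\alpha,A\rangle=p_ib^i+\frac12o_{ij}a^{ij}$, and $p$ is an ordinary covector. For a function $\varphi$ on $[0,T)\times M$ we set $d^2\varphi=(\pt_i\varphi,\pt_i\pt_j\varphi)$ and
$$\D_t\varphi=\pt_t\varphi+\langle d^2\varphi,A\rangle ,$$
which is a function of $(t,A)$.

\begin{definition}[It\^o processes]
An It\^o process is a continuous adapted $M$-valued process $X$ on $[0,T]$, together with a progressive process $jX_t\in\mathcal T^O_{X_t}M$, such that for all $f\in C_c^\infty(M)$ and $t<T$ we have $\E\int_0^t|jX_rf|\,dr<\infty$, and $f(X_t)-\int_0^tjX_rf\,dr$ is a martingale on $[0,T)$.

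It is \emph{locally bounded} in a set $\C\subset\mathcal T^OM$ if, for each compact $K\subset[0,T)\times M$, some compact subset of $\C$ contains $jX_t$ whenever $(t,X_t)\in K$. It is a \emph{smooth diffusion} if $jX_t=A(t,X_t)$ with $A$ smooth on $[0,T)\times M$.
\end{definition}

In a chart we write $jX=(b,a)=(DX,QX)$ and $d\hat X=dX-b\,dt$. The differential $d\hat X$ transforms as a vector. Unless otherwise stated, $\C$ is one of the following two bundles.
\begin{itemize}
\item The \emph{free case}: $\C=\{A: a\text{ is positive definite}\}$.
\item The \emph{Riemannian case}: $\C=\{A:a=\check g\}$, where $\check g$ is the inverse of a Riemannian metric $g$, not necessarily complete.
\end{itemize}
A \emph{Lagrangian} is any smooth function $L$ on $[0,T]\times\C$. In the Riemannian case, $\C$ is identified with $TM$ through the drift $(D_\nabla X)^i=b^i+\frac12\Gamma^i_{jk}g^{jk}$ of the Levi-Civita connection. Then $L$ is an arbitrary classical Lagrangian $L_0(t,x,\dot x)$.

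The \emph{momentum} of $X$ is the covector $p_i=\pt L/\pt b^i$, evaluated at $(t,jX_t)$. When $\C$ is open we also put $o_{ij}=2\,\pt L/\pt a^{ij}$, so that $(p,o)=\mathbb FL(t,jX_t)\in\mathcal T^{S*}M$.

Let $\A(\mu_0,\mu_T)$ be the class of It\^o processes with jet in $\C$, initial law $\mu_0$ and final law $\mu_T$. The occupation measure and the action of $X$ are
$$m(f)=\E\int_0^Tf(t,jX_t)\,dt,\qquad \Act[X]=m(L).$$
The action may diverge near $t=T$ or at infinity, so we use compactly supported variations. A \emph{test function} on $[0,T)\times\C$ is the sum of a smooth compactly supported function and a smooth function which is affine on fibers and compactly supported in $(t,x)$.

\begin{definition}[Variations]\label{def-var}
Let $X\in\A(\mu_0,\mu_T)$ be locally bounded in $\C$. A variation of $X$ is a family $X^\e\in\A(\mu_0,\mu_T)$, $0<\e<\e_0$, whose occupation measures $m^\e$ have the following properties for some compact $K\subset[0,T)\times M$.

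(i) $m^\e=m$ over the complement of $K$.

(ii) There are a function $h$ and a vector field $\eta$ on $[0,T)\times\C$, in $L^2(m)$ and vanishing over the complement of $K$, such that for all test functions $f$,
$$\lim_{\e\to0^+}\frac{m^\e(f)-m(f)}{\e}=\dot m(f):=\int(hf+\eta f)\,dm .$$
The first variation is $\delta\Act=\dot m(L)$. We call $X$ \emph{stationary} if $\delta\Act=0$ for every variation.
\end{definition}

Thus mass is reweighted at rate $h$ and moved with velocity $\eta$. Over $K$ the measure $m$ is carried by a compact set, and $\delta\Act$ is the derivative of the action of $L$ cut off away from that set. In particular it does not depend on the choice of $(h,\eta)$.

\subsection{Elementary variations}

\begin{definition}[Displacements]
Let $\C$ be open, let $\mathcal U$ be a chart and let $K\subset(0,T)\times\mathcal U$ be compact. Let $V$ be a bounded $\R^d$-valued It\^o process with bounded jet, which vanishes unless $(t,X_t)\in K$. The associated displacement is $X^\e=X+\e V$ in the chart, and $X^\e=X$ elsewhere.
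\end{definition}

A displacement keeps both endpoints of every path. Its drift is $b+\e DV$, and its diffusion tensor is $d[X+\e V]/dt$. It is therefore a variation, with
\begin{equation}\label{var-disp}
\delta\Act=\E\int_0^T\big(V^i\pt_{x^i}L+p_i\,DV^i\big)dt+\E\int_0^To_{ij}\,d[V^i,X^j].
\end{equation}

The second kind of variation changes the law rather than the paths. It involves the continuous process
\begin{equation}\label{Y}
Y_t=\int_0^tL(r,jX_r)\,dr+\int_0^tp_r\cdot d\hat X_r,\qquad t<T,
\end{equation}
which is the stochastic analog of Hilbert's invariant integral. Call $(s,F)$ a \emph{splicing datum} if $0<s<T$, the variable $F$ is bounded and $\Pred_s$-measurable, $\E[F|X_s]=0$, and there is a relatively compact open set $O$ such that $F=0$ unless $X([0,s])\subset O$.

\begin{lemma}[Splices]\label{lem-splice}
Let $X\in\A(\mu_0,\mu_T)$ be locally bounded in $\C$. For any two splicing data with $\E[F_1+F_2|X_0]=0$ there is a variation of $X$, called a splice, with
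\begin{equation}\label{var-splice}
\delta\Act=\E[F_1Y_{s_1}+F_2Y_{s_2}].
\end{equation}
\end{lemma}

\begin{proof}
Consider first one datum $(s,F)$. The measures $F^+\P$ and $F^-\P$ have the same image $\gamma$ under $X_s$. Disintegrate them as $F^\pm\P=\int\P^\pm_x\,\gamma(dx)$, and put $\Pi=\int\P_x^+\otimes\P_x^-\,\gamma(dx)$. For small $\e$, equip the disjoint union $\Omega\sqcup\Omega^2$ with the probability $(1-\e F^-)\P\oplus\e\Pi$.

On $\Omega$ let $X^\e=X$. On $\Omega^2$ let $X^\e$ follow $X(\omega)$ up to time $s$ and $X(\omega')$ afterwards. This path is continuous, since $X_s(\omega)=X_s(\omega')$ for $\Pi$-a.e.\ $(\omega,\omega')$. For $t<s$, let the filtration be the pullback of $\Pred_t$ by the first coordinate $\omega$. For $t\ge s$, let it be $\Pred_t$ on $\Omega$ and $\Pred_s\otimes\Pred_t$ on $\Omega^2$. Then pass to the usual augmentation.

\emph{After time $s$.} Let $G$ and $G'$ be bounded and measurable for $\Pred_s$ and $\Pred_t$ respectively, where $t\ge s$. Let $\xi$ be an increment after time $t$ of a $\P$-martingale. Then
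$$\int G(\omega)\,(G'\xi)(\omega')\,d\Pi=\E\big[F^-\,\P^+_{X_s}(G)\,G'\xi\big]=0 .$$
On $\Omega$ the density is $\Pred_s$-measurable. Hence after time $s$ the jet of $X^\e$ is the jet of the path being followed. That path has law $(1-\e F^-)\P+\e F^-\P=\P$. So the occupation measure after time $s$ and the final law are unchanged.

\emph{Before time $s$.} The first coordinate has law $(1+\e F)\P$. Let $Z_t=\E[F|\Pred_t]$, and define $\beta_t\in T_{X_t}M$ by $d\langle Z,f(X)\rangle=\beta f\,dt$. Both $Z$ and $\beta$ vanish after the first exit of $X$ from $O$. The Kunita--Watanabe inequality gives $\E\int_0^s|\beta|^2dt<\infty$. By Girsanov's theorem,
$$jX^\e=jX+\frac{\e\beta}{1+\e Z}\in\C .$$
For a test function $f$, Taylor's formula yields
$$m^\e(f)-m(f)=\e\,\E\int_0^s\big(Z f+\beta^i\pt_{b^i}f\big)(t,jX_t)\,dt+O(\e^2).$$
Thus (i) and (ii) of Definition \ref{def-var} hold with $K=[0,s]\times\bar O$, where $h$ and $\eta$ are the conditional expectations of $Z_t$ and $\beta_t$ given $(t,jX_t)$. Moreover
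$$\dot m(L)=\E\int_0^s\big(ZL+p(\beta)\big)dt=\E[FY_s].$$

The initial law of this process is $\mu_0+\e\,\E[F;X_0\in\cdot\,]$. Given two data, toss a fair coin at time $0$ and run the corresponding process with parameter $2\e$. The initial law is then exactly $\mu_0$, and \eqref{var-splice} follows.
\end{proof}

The \emph{elementary variations} are the splices and, in the free case, the displacements.

\begin{remark}
Along displacements, $\delta\Act$ is the derivative of the action of $L$ itself, without a cutoff. The same holds along splices if $\pt_b^2L$ is bounded whenever $(t,x,a)$ stays in a compact set. Elementary variations come in opposite pairs. For such $L$, a locally bounded minimizer of finite action is therefore stationary for them.
\end{remark}

\section{Hamilton's principle with fixed endpoints}\label{sec-3}

Call a square-integrable martingale \emph{singular} if it is orthogonal to every continuous martingale whose bracket has a bounded density in time. In a Brownian filtration, singular martingales are constant.

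\begin{lemma}\label{lem-DBR}
Let $\pi$ and $\ell$ be bounded progressive processes. Suppose that $\E\int_0^T(U\ell+\pi\dot U)\,dt=0$ for all adapted $U$ with $U_0=0$ and bounded derivative. Put $\mathcal N_t=-\E[\int_0^T\ell\,dr\,|\Pred_t]$. Then $\pi_t=\int_0^t\ell\,dr+\mathcal N_t$ a.e. Moreover, $\E\int_0^TU\ell\,dt=-\E[U_T\mathcal N_T]$ for every square-integrable martingale $U$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\E\int_0^T\dot U_t\,(\pi_t+\int_t^T\ell\,dr)\,dt=0$. Hence $\pi_t=-\E[\int_t^T\ell\,dr|\Pred_t]$ a.e. The last assertion follows from $\E[U_t\ell_t]=\E[U_T\ell_t]$.
\end{proof}

\subsection{Arbitrary second-order Lagrangians}

The S-EL equation of $L$ is the requirement that, in every chart,
\begin{equation}\label{SEL}
dp_i=\pt_{x^i}L\,dt+o_{ij}\,d\hat X^j+dN_i,\qquad N_i\text{ singular}.
\end{equation}
Its precise meaning is given by the product rule. For each chart $\mathcal U$, each index $i$ and each $\chi\in C_c^\infty((0,T)\times\mathcal U)$, put
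\begin{equation}\label{cutoff}
\pi=\chi p_i,\qquad \ell=\chi\,\pt_{x^i}L+p_i\D_t\chi+o_{ij}a^{jk}\pt_k\chi,\qquad \gamma_j=\chi o_{ij}+p_i\pt_j\chi .
\end{equation}
Then $\pi-\int\ell\,dt-\int\gamma_j\,d\hat X^j$ is required to agree a.e.\ with a singular martingale.

\begin{theorem}[Fixed endpoints]\label{thm-pinned}
Let $\C$ be any open subset of $\mathcal T^OM$, and let $L$ be smooth on $[0,T]\times\C$. Let $X$ be an It\^o process, possibly degenerate, which is locally bounded in $\C$. Then $\delta\Act=0$ for all displacements if and only if \eqref{SEL} holds.
\end{theorem}

\begin{proof}
Let $U$ be a bounded real It\^o process with bounded jet and $U_0=0$. Take $V=\chi(t,X_t)\,U e_i$. By It\^o's formula, \eqref{var-disp} becomes
$$\delta\Act=\E\int_0^T(U\ell+\pi\,DU)\,dt+\E\int_0^T\gamma_j\,d[U,X^j].$$
Suppose this always vanishes. Taking $U$ of finite variation, Lemma \ref{lem-DBR} gives $\pi=\int\ell\,dt+\mathcal N$. Taking $U$ a martingale, it gives $\E[U_TN_T]=0$ for $N=\mathcal N-\int\gamma_j\,d\hat X^j$. These martingales $U$ are stable under stopping, so $N$ is singular.

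Conversely, assume \eqref{SEL}. Given a displacement $V$, choose $\chi=1$ near its compact set $K$. The product $\chi p_iV^i$ vanishes at times $0$ and $T$, and $N_i$ is orthogonal to the martingale part of $V^i$. Integrating this product by parts and taking expectations shows that \eqref{var-disp} is zero.
\end{proof}

\begin{remark}
Suppose that $\mathbb FL$ is a diffeomorphism onto its image, and put $H=\langle\alpha,A\rangle-L$ for $\alpha=\mathbb FL(A)$. The Legendre transform and the drift part of \eqref{SEL} give
$$DX=\pt_pH,\qquad QX=2\,\pt_oH,\qquad Dp=-\pt_xH,$$
which are the first three stochastic Hamilton's equations of \cite[Section 6.2]{HZ}. The martingale part gives $d[p_i,X^k]=o_{ij}a^{jk}dt$. For a nondegenerate smooth diffusion this says $o_{ij}=\pt_jp_i=\pt_ip_j$. These are the second-order Maxwell relations.
\end{remark}

\subsection{The Riemannian case}

In this subsection only, $M$ is compact, as in \cite{HZ}. Let $X$ be locally bounded with $QX=\check g$. Let $r_t:\R^d\to T_{X_t}M$ be a parallel orthonormal frame along $X$, so that $dW=r^{-1}d\hat X$ defines a Brownian motion.

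Call an $\R^d$-valued It\^o process $v$ \emph{tangent} if it is bounded, has bounded jet, vanishes outside a compact subinterval of $(0,T)$, and satisfies $[v^i,W^j]+[v^j,W^i]=0$. The processes $X^\e=\exp_X(\e\, rv)$ have the same endpoints as $X$. They satisfy the constraint up to $O(\e^2)$, as the proof below shows. Here $\delta\Act$ denotes the derivative at $\e=0$ of $\E\int L_0(t,X^\e,D_\nabla X^\e)\,dt$, the integral being taken over that subinterval. Let $d_xL_0$ be the horizontal differential, and put
$$\pi=r^*p,\qquad \ell=r^*\big(d_xL_0+\tfrac12\Ric(p)\big).$$

\begin{theorem}\label{thm-pinned-R}
Let $L_0$ be any smooth Lagrangian.

(i) $\delta\Act=0$ for all tangent $v$ of finite variation if and only if $d\pi=\ell\,dt+d\mathcal N$ on $(0,T)$, with $\mathcal N$ a martingale.

(ii) $\delta\Act=0$ for all tangent $v$ if and only if, in addition, $d\mathcal N_i=o_{ij}\,dW^j+dN_i$ with $o$ symmetric and $N$ singular.
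\end{theorem}

For a smooth diffusion, the equation in (i) is the S-EL equation of \cite{HZ}. In that case $o=\nabla p$, so (ii) adds that the $1$-form $p(t,\cdot)$ is closed.

\begin{proof}
Put $V=rv$. In a chart, $dV^i=-\Gamma^i_{jk}V^j\circ dX^k+(r\circ dv)^i$. We compute first-order changes in $\e$ at the center of normal coordinates. The change in $QX^\e-\check g(X^\e)$ is the symmetric part of $2\,d[v,W]/dt$, which is zero. The change in $(D_\nabla X^\e)^i$ is
$$DV^i+\tfrac12\pt_j\Gamma^i_{kl}V^jg^{kl}=(r\,Dv)^i+\tfrac12\big(\pt_j\Gamma^i_{kl}-\pt_l\Gamma^i_{jk}\big)V^jg^{kl}=\big(r\,Dv+\tfrac12\Ric(V)\big)^i .$$
Hence $\delta\Act=\E\int(\ell\cdot v+\pi\cdot Dv)\,dt$. Take $v=\chi(t)U$ with $\chi\in C_c^\infty(0,T)$, and apply Lemma \ref{lem-DBR} to $\chi\pi$ and $\chi\ell+\dot\chi\pi$. This gives the necessity in (i).

If the equation in (i) holds, write $d\mathcal N=o\,dW+dN$ with $N$ orthogonal to $W$. Integration by parts gives, for every tangent $v$,
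$$\delta\Act=-\E\int o_{ij}\,d[v^i,W^j]-\E[v^i,N_i]_T .$$
This proves the sufficiency in (i) and (ii). For the necessity in (ii), take $v=\chi U$ with $U$ a bounded martingale of one of two kinds. Integrals $U=\int B\,dW$ with $B$ bounded and skew-symmetric show that $o$ is symmetric. Martingales orthogonal to $W$ show that $N$ is singular.
\end{proof}

\section{Steering a nondegenerate process}\label{sec-4}

From now on, $\C$ is the free or the Riemannian bundle and $X$ is locally bounded in $\C$. We use two results of Krylov \cite[Sections 2.2 and 2.10]{Kry80}. Suppose that an It\^o process in $\R^d$ satisfies $|b|\le\Lambda$ and $\Lambda^{-1}\le a\le\Lambda$ until its exit time $\tau$ from a ball $B_R$. Then
\begin{equation}\label{Krylov}
\E\int_0^{1\wedge\tau}|f(t,X_t)|\,dt\le C(d,\Lambda,R)\,\|f\|_{L^{d+1}((0,1)\times B_R)} .
\end{equation}
Moreover, It\^o's formula holds along such a process for functions of the class $W^{1,2}_{q,\mathrm{loc}}$, $q>d+2$. This class consists of the continuous functions on $[0,T)\times M$ whose weak derivatives $\pt_t$, $\nabla$, $\nabla^2$, taken in charts, are in $L^q$ on compact subsets.

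Densities and Lebesgue points refer to the parabolic distance $|x-x'|+|t-t'|^{1/2}$. Fix $T'<T$, a compact subset $K$ of a chart, and $r_0>0$ such that the closed $2r_0$-neighborhood of $K$ lies in the chart. The constants $C$ and $\varrho_0$ depend only on these data and on the local bounds for $jX$ and $L$.

Let $x'\in K$, $0\le t<t'\le T'$ and $\varrho>0$, with
$$\kappa:=\varrho+\sqrt{t'-t}\le\varrho_0<r_0 .$$
Let $G\in\Pred_t$ be a non-null event on which $|X_t-x'|\le\varrho$. For $0<\delta<(t'-t)/2$ set
$$\Xi=X-x',\qquad u_r=-\frac{\Xi_r}{t'-r},\qquad \tau=\inf\{r\ge t:|\Xi_r|=r_0\},\qquad\sigma=\tau\wedge(t'-\delta).$$
By Girsanov's theorem there is a measure $\P^\delta$, equivalent to $\P(\cdot|G)$ and equal to it on $\Pred_t$, under which $X$ has drift $u$ on $[t,\sigma]$. Its density is the exponential martingale of an integral against $\hat X$ with bounded integrand. Let $\theta$ be an independent time, uniform on $[t'-2\delta,t'-\delta]$.

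\begin{lemma}[Steering]\label{lem-steer}
If $\varrho_0$ is small enough, then:

(i) $\P^\delta(\tau\le t'-\delta)\le C\kappa^2\le1/8$;

(ii) $\E^\delta[|\Xi_r|^2;r\le\sigma]\le\varrho^2(t'-r)^2/(t'-t)^2+C(t'-r)$, and hence
$$\E^\delta\int_t^\sigma|u|\,dr\le C\kappa,\qquad \E^\delta\int_t^\sigma|u|\,|\Xi|\,dr\le C\kappa^2;$$

(iii) if a Borel set $\Gamma$ has density zero at $(t',x')$, then $\P^\delta(\theta<\tau,\ (\theta,X_\theta)\in\Gamma)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Since $u\cdot\Xi\le0$, the process $|\Xi_r|^2-Cr$ is a supermartingale on $[t,\sigma]$. This gives (i). With $\hat X^\delta$ the martingale part under $\P^\delta$, we have on $[t,\sigma]$
$$\Xi_r=(t'-r)\Big(\frac{\Xi_t}{t'-t}+\int_t^r\frac{d\hat X^\delta_v}{t'-v}\Big),$$
which gives (ii).

For (iii), consider $\tilde\Xi_v=\delta^{-1/2}\,\Xi_{t'-2\delta+\delta v}$ for $0\le v\le1$, on the event $\{\tau>t'-2\delta\}$. By (ii), its initial second moment is at most $C$ for small $\delta$. By the supermartingale property, it leaves $B_R$ before $\tau$ with probability at most $C/R^2$. Inside $B_R$ its drift is at most $R$ and its diffusion tensor is $a$. The measure of the rescaled set $\Gamma$ in $(0,1)\times B_R$ tends to zero. By \eqref{Krylov}, the upper limit of the probability in (iii) is at most $C/R^2$. Let $R\to\infty$.
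\end{proof}

\begin{corollary}\label{cor-equiv}
The measure $\nu(\Gamma)=\E\int_0^T1_\Gamma(t,X_t)\,dt$ is equivalent to Lebesgue measure on $[0,T)\times M$.
\end{corollary}

\begin{proof}
Absolute continuity follows from \eqref{Krylov} by localization. Let $(t_0,x_0)$ be in the support of $\nu$, and let $t'>t_0$ and $x'$ satisfy $|x'-x_0|+\sqrt{t'-t_0}<\varrho_0$. We may apply Lemma \ref{lem-steer} with some $t$ close to $t_0$. By (i) and (iii), every set of density one at $(t',x')$ has positive $\nu$-measure. In particular $(t',x')$ is in the support.

The support contains a point at time $0$. Since $M$ is connected, any point of $(0,T)\times M$ is reached from it in finitely many such steps. Every set of positive Lebesgue measure has a point of density one, so it has positive $\nu$-measure.
\end{proof}

\section{Hamilton's principle with fixed marginals}\label{sec-5}

\subsection{The main theorem}

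\begin{definition}[Principal functions]
A Hamilton's principal function for $X$ is a function $S$, belonging to $W^{1,2}_{q,\mathrm{loc}}$ for all $q<\infty$, such that for a.e.\ $(t,\omega)$
\begin{equation}\label{Cara}
L-\D_tS\ \text{ and its differential along the fiber of }\C\text{ vanish at }(t,jX_t).
\end{equation}
\end{definition}

In the free case, \eqref{Cara} reads
$$\mathbb FL(t,jX_t)=d^2S(t,X_t),\qquad \pt_tS+\langle d^2S,jX\rangle-L=0 .$$
In the Riemannian case it reads
$$p_t=dS(t,X_t),\qquad \pt_tS+p(D_\nabla X)-L_0+\tfrac12\Delta S=0 .$$
These are the HJB equations, written in a form which does not require the Legendre transform to be invertible.

\begin{theorem}[Stochastic Hamilton's principle]\label{thm-main}
Let $M$ be any connected manifold, let $\C$ be the free or the Riemannian bundle, and let $L$ be any smooth Lagrangian. Let $X\in\A(\mu_0,\mu_T)$ be locally bounded in $\C$.

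(i) $X$ is stationary for the elementary variations if and only if it has a principal function $S$ and, in the free case, satisfies \eqref{SEL}. The function $S$ is then unique up to a constant. In the free case it belongs to $W^{1,2}_{\infty,\mathrm{loc}}$.

(ii) If $X$ has a smooth principal function, then it is stationary for all variations.

(iii) In each of the following situations, $X$ is stationary if and only if it has a principal function which is smooth on $[0,T)\times M$:
\begin{itemize}
\item[(a)] $X$ is a smooth diffusion;
\item[(b)] $\C$ is Riemannian, and $\dot x\mapsto\pt_{\dot x}L_0(t,x,\dot x)$ is a diffeomorphism onto its image for all $(t,x)$;
\item[(c)] $\C$ is free, and the Hessian of $L$ in $(b,a)$ is positive definite.
\end{itemize}
In (b) and (c), let $H_0$ and $H$ be the Legendre transforms of $L_0$ and $L$. Then the stationary processes are exactly the Markov diffusions in the class which satisfy, for some smooth $S$,
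\begin{align}
&\pt_tS+H_0(t,dS)+\tfrac12\Delta S=0,&& D_\nabla X=\nabla_pH_0(t,dS)&&\text{in (b)},\label{HJB-R}\\
&\pt_tS+H(t,d^2S)=0,&& (DX,QX)=(\pt_pH,2\,\pt_oH)(t,d^2S)&&\text{in (c)}.\label{HJB-F}
\end{align}
\end{theorem}

In the next two subsections, $X$ is assumed to be stationary for the elementary variations.

\subsection{Construction of the principal function}

\begin{lemma}\label{lem-potential}
There are Borel functions $S$ and $\psi$ such that $Y_t+\psi(X_0)=S(t,X_t)$ for a.e.\ $(t,\omega)$.
\end{lemma}

\begin{proof}
Let $O_n$ be an exhaustion of $M$ by relatively compact open sets, and put
$$G_n(s)=\{X([0,s])\subset O_n,\ |Y_s|\le n\}.$$
For $G=G_n(s)$, take $F_2=0$, $s_1=s$ and
$$F_1=1_G\Big(Y_s-\frac{\E[1_GY_s|X_0,X_s]}{\P(G|X_0,X_s)}\Big).$$
Then $\E[F_1|X_0,X_s]=0$, and \eqref{var-splice} gives $0=\E[F_1Y_s]=\E[F_1^2]$. Letting $n\to\infty$, we see that $Y_s$ is a function of $(X_0,X_s)$. Conditioning $\arctan Y$ on $(X_0,s,X_s)$ under $ds\otimes\P$ gives a Borel function $\Sigma$ with $Y_s=\Sigma(X_0,s,X_s)$ a.e.

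Let $\lambda$ be a probability measure on $M$ with a smooth positive density. For $\mu_0$-a.e.\ $x$, under $\P(\cdot|X_0=x)$, the process $X$ is an It\^o process with the same jet, in the filtration generated by $X$ and the integrals $\int jXf\,dr$. By Corollary \ref{cor-equiv}, the law of $(X_0,s,X_s)$ under $ds\otimes\P$ has an a.e.\ positive density $k$ with respect to $\mu_0\otimes ds\otimes\lambda$. Let $k_n$ be the density of the part of this law carried by $G_n(s)$. Then $k_n\uparrow k$ a.e., and $|\Sigma|\le n$ a.e.\ on $\{k_n>0\}$.

Fix $s_1,s_2$ outside a null set of times, so that these statements hold for the corresponding time slices. For $x,x',y_1,y_2\in M$ put
$$\square=\Sigma(x,s_1,y_1)-\Sigma(x',s_1,y_1)-\Sigma(x,s_2,y_2)+\Sigma(x',s_2,y_2).$$
Let $\underline k$ be the minimum of $k_n$ over the four points appearing here. The function $w=\underline k\,\sign(\square)$ is antisymmetric in $(x,x')$. Define
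$$\varphi_1(x,y_1)=\iint w\,\mu_0(dx')\lambda(dy_2),\qquad\varphi_2(x,y_2)=-\iint w\,\mu_0(dx')\lambda(dy_1),$$
$$F_i=1_{G_n(s_i)}\,\frac{\varphi_i(X_0,X_{s_i})}{k_n(X_0,s_i,X_{s_i})} .$$
Then $|F_i|\le1$, and the image of $F_i\P$ under $(X_0,X_{s_i})$ is $\varphi_i\,\mu_0\otimes\lambda$. By antisymmetry, $\int\varphi_i(x,y)\mu_0(dx)=0$, so $\E[F_i|X_{s_i}]=0$. Also $\int(\varphi_1+\varphi_2)(x,y)\lambda(dy)=0$, so $\E[F_1+F_2|X_0]=0$. By \eqref{var-splice} and antisymmetry,
$$0=\int w\,\big(\Sigma(x,s_1,y_1)-\Sigma(x,s_2,y_2)\big)=\frac12\int\underline k\,|\square| ,$$
where the integrals are with respect to $\mu_0^{\otimes2}\otimes\lambda^{\otimes2}$. Letting $n\to\infty$ gives $\square=0$ a.e. By Fubini's theorem we may freeze $(x',s_2,y_2)$ so that $\square=0$ for a.e.\ $(x,s_1,y_1)$. Then $S=\Sigma(x',\cdot,\cdot)$ and $\psi=\Sigma(x',s_2,y_2)-\Sigma(\cdot,s_2,y_2)$ have the required property.
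\end{proof}

\begin{lemma}\label{lem-cont}
$S$ has a version which is locally Lipschitz on $[0,T)\times M$ for the parabolic distance. For this version, almost surely,
\begin{equation}\label{SY}
S(t,X_t)=S(0,X_0)+Y_t\qquad\text{for all }t<T .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tilde Y=Y+\psi(X_0)$. Let $(t',x')$ be a point of approximate continuity of $S$, and use the notation of Lemma \ref{lem-steer}. On $[t,\sigma]$,
$$dY=\big(L+p\cdot(u-b)\big)dr+p\cdot d\hat X^\delta .$$
By (ii), $\E^\delta|Y_{\theta\wedge\tau}-Y_t|\le C_0\kappa$, with $C_0$ independent of $G$ and $\delta$. By Markov's inequality, (i) and (iii), for small $\delta$ the following hold simultaneously with positive probability:
$$\theta<\tau,\qquad |Y_\theta-Y_t|\le4C_0\kappa,\qquad |S(\theta,X_\theta)-S(t',x')|\le\kappa .$$
Also $\tilde Y_\theta=S(\theta,X_\theta)$ a.s. Since $G$ was arbitrary,
$$|\tilde Y_t-S(t',x')|\le(4C_0+1)\kappa\qquad\text{a.s. on }\{|X_t-x'|\le\varrho\}.$$

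Now take two nearby points of approximate continuity in $(0,T')\times K$. By Corollary \ref{cor-equiv} there is a time $t$, earlier than both, such that with positive probability $(t,X_t)$ is within twice their mutual distance of each. Comparing both values of $S$ with $\tilde Y_t$ gives the Lipschitz bound.

Almost every point is a point of approximate continuity, so the required version exists. As $\nu$ is absolutely continuous, the identity $\tilde Y_t=S(t,X_t)$ still holds a.e. It then holds for all $t$ by continuity.
\end{proof}

\subsection{Second derivatives}

\begin{lemma}\label{lem-R}
In the Riemannian case, $S\in W^{1,2}_{q,\mathrm{loc}}$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Let $B$ be a coordinate ball whose closure lies in a chart. Let $\chi\in C_c^\infty(B)$ and $w=\chi S$, and let $P_h$ be the Dirichlet semigroup of $\frac12\Delta$ on $B$. On $\{X_t\in B\}$, use Girsanov's theorem to remove the drift $D_\nabla X$ from time $t$ until the exit from $B$. The process becomes a Brownian motion, and by \eqref{SY} the semimartingale $w(r,X_r)$ has bounded drift up to time $T'$. Hence, for $t+h\le T'$,
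$$|P_hw(t+h,\cdot)(x)-w(t,x)|\le Ch$$
holds for $\nu$-a.e.\ $(t,x)$ with $x\in B$. By continuity and Corollary \ref{cor-equiv}, it holds for all of them.

Multiply by $\varphi\in C_c^\infty((0,T')\times B)$, integrate, use the symmetry of $P_h$, and let $h\to0$. We obtain $|\pt_tw+\frac12\Delta w|\le C$ in the sense of distributions. The $L^q$ estimates for parabolic equations \cite[Chapter VII]{Lie} conclude the proof. They hold up to $t=0$ because the equation is backward.
\end{proof}

\begin{lemma}\label{lem-F}
In the free case, $S\in W^{1,2}_{\infty,\mathrm{loc}}$ and $(p_t,o_t)=d^2S(t,X_t)$ a.e.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-pinned}, equation \eqref{SEL} holds. We use the c\`adl\`ag version of $p$.

\emph{Regularity.} In the notation of Lemma \ref{lem-steer}, with $t>0$, put $R_r=S(r,X_r)-p_r\cdot\Xi_r$. By \eqref{SY} and \eqref{SEL}, on $[t,\sigma]$,
$$dR=\big(L-p\cdot b-\tr(oa)-\Xi\cdot\pt_xL\big)dr-\Xi\cdot o\,d\hat X-\Xi\cdot dN .$$
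Since $N$ is orthogonal to $\hat X$, it remains a local martingale under $\P^\delta$. It is square-integrable there, by \eqref{SEL} and the boundedness of $p$, $o$ and $u$ on $[t,\sigma]$. Substituting $d\hat X=(u-b)dr+d\hat X^\delta$ and using (ii), we get
$$|\E^\delta[R_\sigma-R_t]|\le C\kappa^2 .$$
The variable $R_\sigma-S(t',x')$ is bounded. On $\{\tau>t'-\delta\}$ it is $O(|\Xi_\sigma|+\sqrt\delta)$, by Lemma \ref{lem-cont}. Hence (i) and (ii) give
$$\limsup_{\delta\to0}\E^\delta|R_\sigma-S(t',x')|\le C\kappa^2 .$$
Thus $|\E[R_t|G]-S(t',x')|\le C\kappa^2$ for every $G$. Using countably many $(\varrho,t',x')$ and the continuity of $S$, we conclude that almost surely, for $x=X_t$ and $p=p_t$,
\begin{equation}\label{Taylor}
|S(t',x')-S(t,x)-p\cdot(x'-x)|\le C\big(|x'-x|^2+t'-t\big)
\end{equation}
for all nearby $(t',x')$ with $t'\ge t$.

Locally, the set of points $(t,x)$ at which \eqref{Taylor} holds for some $|p|\le C$ is closed and has full $\nu$-measure. So it contains every point. It follows that $S$ is locally Lipschitz in $t$ and $C^{1,1}$ in $x$, that $\nabla S$ is locally Lipschitz for the parabolic distance, and that $p_t=\nabla S(t,X_t)$.

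\emph{Identification of $o$.} At a Lebesgue point $(t,x)$ of $(\pt_tS,\nabla^2S)$, consider the rescaled functions
$$(v,y)\mapsto \rho^{-2}\big(S(t+\rho^2v,x+\rho y)-S(t,x)-\rho\,\nabla S(t,x)\cdot y\big).$$
By the Arzel\`a--Ascoli theorem, as $\rho\to0$ they converge locally uniformly, with their gradients, to $v\,\pt_tS(t,x)+\frac12y\cdot\nabla^2S(t,x)y$. Hence, for $\nu$-a.e.\ $(t,x)$,
\begin{equation}\label{diffble}
\nabla S(t+h,x+y)-\nabla S(t,x)=\nabla^2S(t,x)\,y+o(|y|+\sqrt h).
\end{equation}

Fix $t_1>0$. Let $\tau_1$ be the first exit time after $t_1$ from a coordinate ball, stopped at $T'$. For a process $\xi$ and $t_1\le t<\tau_1$, write $\xi^h_t=\xi_{(t+h)\wedge\tau_1}-\xi_t$. The variables $h^{-1/2}X^h_t$ are bounded in $L^4$. So \eqref{diffble} and the Lipschitz bound on $\nabla S$ give
$$h^{-1/2}\big(p^h_t-\nabla^2S(t,X_t)\hat X^h_t\big)\to0\quad\text{in }L^2(dt\otimes\P).$$
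Therefore $h^{-1}\E[p^h_t\otimes\hat X_t^h|\Pred_t]\to\nabla^2S(t,X_t)\,a_t$ in $L^1(dt\otimes\P)$. By \eqref{SEL}, the same expression equals
$$h^{-1}\E\Big[\int_t^{(t+h)\wedge\tau_1}o\,a\,dr\,\Big|\,\Pred_t\Big]+O(\sqrt h),$$
which tends to $o_ta_t$. Since $a$ is invertible, $o=\nabla^2S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}
(i). Suppose $X$ is stationary for the elementary variations. By Lemmas \ref{lem-R} and \ref{lem-F}, It\^o's formula applies to $S$. Comparing it with \eqref{SY} gives $dS=p$ and $\D_tS=L$ along $X$. In the free case, Lemma \ref{lem-F} also gives $\nabla^2S=o$, and Theorem \ref{thm-pinned} gives \eqref{SEL}. This proves \eqref{Cara}.

Conversely, \eqref{Cara} and It\^o's formula imply \eqref{SY}. For a splice we then have
$$\delta\Act=\sum_{i=1,2}\E[F_i\,S(s_i,X_{s_i})]-\E[(F_1+F_2)\,S(0,X_0)]=0 .$$
Displacements are covered by Theorem \ref{thm-pinned}. Finally, by \eqref{Cara} and Corollary \ref{cor-equiv}, the difference of two principal functions has zero space derivative a.e., and hence zero time derivative a.e. So it is constant.

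(ii). Put $f=L-\D_tS$. We claim that the full differential $df$ vanishes $m$-a.e. The set $\{f=0,\ df\ne0\}$ is a smooth hypersurface of $(0,T)\times\C$. Its points where the fiber differential of $f$ vanishes are critical points of its projection to $(0,T)\times M$. By Sard's theorem they project onto a Lebesgue null set. They are therefore $m$-negligible, by Corollary \ref{cor-equiv}. In view of \eqref{Cara}, the claim follows.

Given a variation, choose $\chi\in C_c^\infty([0,T)\times M)$ equal to $1$ near its compact set $K$. By the claim, $\delta\Act=\dot m(\D_t(\chi S))$. Now $\D_t(\chi S)$ is a test function, and It\^o's formula gives
$$m^\e(\D_t(\chi S))=-\int(\chi S)(0,\cdot)\,d\mu_0=m(\D_t(\chi S)).$$
Hence $\delta\Act=0$.

(iii). By (i) and (ii), it suffices to show that the function $S$ of (i) is smooth. By Corollary \ref{cor-equiv}, an identity in $(t,x)$ which holds a.e.\ along $X$ holds Lebesgue-a.e.

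In case (a), \eqref{Cara} shows that $dS$ agrees a.e.\ with a smooth $1$-form. It then shows the same for $\pt_tS$. So $S$ is smooth.

In case (b), $dS$ is H\"older continuous by Sobolev embedding. Locally, $(t,dS)$ lies a.e., hence everywhere, in the Legendre image of a compact set. The function $H_0$ is smooth near that image, and \eqref{Cara} becomes \eqref{HJB-R}. Schauder estimates \cite[Chapter IV]{Lie} and a bootstrap give smoothness.

In case (c), the fibers of $\C$ are convex, so $\mathbb FL$ is a diffeomorphism onto an open set. Locally, let $K'$ be a fixed compact set of pairs $(b,a)$, with $a>0$, which contains the jets of $X$. By convexity, \eqref{Cara} gives a.e.
$$\pt_tS+\max_{(b,a)\in K'}\Big\{\tfrac12a^{ij}\pt_i\pt_jS+b\cdot\nabla S-L(t,x,b,a)\Big\}=0 .$$
This is a uniformly parabolic Bellman equation, whose free terms $b\cdot\nabla S-L$ are H\"older continuous uniformly in $(b,a)$. A $W^{1,2}_\infty$ solution of such an equation is a viscosity solution. By the parabolic Evans--Krylov theorem \cite{Kry87,Wan}, its derivatives $\pt_tS$ and $\nabla^2S$ are locally H\"older continuous. As in (b), $(t,d^2S)$ stays in a compact subset of the domain of $H$, and \eqref{HJB-F} holds. Since $\pt_oH$ is positive definite, Schauder estimates give smoothness. In both cases the estimates are interior ones for a backward equation, so they hold up to $t=0$.

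In (b) and (c), $X$ thus solves the martingale problem of a smooth nondegenerate generator, and is Markov. Conversely, \eqref{HJB-R} and \eqref{HJB-F} each imply \eqref{Cara}.
\end{proof}

\begin{remark}
(i). The theorem characterizes stationary processes. It does not assert that one exists for given $\mu_0$ and $\mu_T$. The jet may blow up as $t\to T$, so bridges are included.

(ii). Outside the situations (a)--(c), the equivalence in Theorem \ref{thm-main}.(i) concerns the elementary variations. When $S$ is not smooth, we do not prove that they suffice to test stationarity for all variations.
\end{remark}

\section{Examples and symmetries}\label{sec-6}

\subsection{Schr\"odinger's problem}

Let $(M,g)$ be any connected Riemannian manifold and let $L_0=\frac12|\dot x-\mathsf b|^2-\mathsf V$, with smooth vector and scalar potentials $\mathsf b$ and $\mathsf V$. Apply Theorem \ref{thm-main}.(iii) and put $u=e^S$. A locally bounded process is stationary if and only if
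$$D_\nabla X=\mathsf b+\nabla\log u,\qquad\text{where }u>0\text{ and }\ \pt_tu+\langle\mathsf b,\nabla u\rangle+\tfrac12\Delta u+\mathsf Vu=0 .$$
The Schr\"odinger--Bass cost $\frac12|b|^2+\frac\beta2|\sqrt a-I|^2$ of \cite{HLMPT} is an instance of case (c).

\begin{example}[The role of the class of variations]
On the torus $(\R/2\pi\mathbb Z)^2$, let $L_0=\frac12|\dot x|^2$ and $dX=b(t,X)\,dt+dW$ with $X_0=0$.

(i). Let $b=(-\sin x^1,0)$. By symmetry $\E\,b(t,X_t)=0$, so $\delta\Act=\int\E\,b\cdot\dot v\,dt$ vanishes for every deterministic Cameron--Martin path $v$. But $b(t,X_t)$ is not a martingale, so the S-EL equation fails. Thus the necessity in \cite[Theorem 7.16]{HZ} has to be understood with adapted $v$, as in Theorem \ref{thm-pinned-R}.(i).

(ii). Let $b=(e^{t/2}\sin x^2,0)$. The S-EL equation holds, but the momentum is not closed. So $X$ is not stationary for all tangent processes.

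(iii). Let $b=(1,0)$. The S-EL equation holds and the momentum is closed, but it is not exact. So $X$ is not stationary among processes with the same marginals.
\end{example}

\subsection{Sharpness of the main theorem}

\begin{example}[Regular Lagrangians do not force the Markov property]
On Euclidean $\R^2$, the Lagrangian $L_0=e^{\dot x^1}\cos\dot x^2$ has an everywhere invertible Hessian. Let $X$ have any progressive drift with values in $\{(0,0),(0,2\pi)\}$. Then $S=x^1+t$ is a smooth principal function, so $X$ is stationary. Hence the injectivity in (b) cannot be omitted from the Markov conclusion.
\end{example}

For the next two examples, let $w$ be homogeneous of degree $2$ on $\R^d$ and smooth away from $0$. Let $\zeta$ be a smooth function which vanishes near $0$ and equals $1$ near the unit sphere. In the free case, consider
\begin{equation}\label{Lw}
L(x,b,a)=\zeta(b)\,\pt_i\pt_jw(b)\,\big(x^ib^j+\tfrac12a^{ij}\big).
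\end{equation}

\begin{example}[The S-EL equation is not redundant in (i)]
Let $d=1$, $w=\frac12x|x|$ and $dX=\sign(X)\,dt+dW$, with $\sign(0)=1$. Then $w$ is a principal function. But the momentum $p=|X|$ has a local time term, so \eqref{SEL} fails and $X$ is not stationary.
\end{example}

\begin{example}[The principal function need not be $C^2$]
Nadirashvili and Vl\u adu\c t \cite{NV} constructed such a function $w$ on $\R^{12}$, not $C^2$ at $0$, and a smooth uniformly elliptic $\mathsf F$ with $\mathsf F(\nabla^2w)=0$ away from $0$. For $x\neq0$ put
$$\vartheta=x/|x|,\qquad \mathsf P=I-\vartheta\otimes\vartheta,\qquad \mathsf A=\mathsf P\,\mathsf F'(\nabla^2w(\vartheta))\,\mathsf P .$$
Let $X$ start away from $0$, with
$$b=\vartheta,\qquad a=\vartheta\otimes\vartheta+3\,\mathsf A/\tr\mathsf A .$$
This jet is bounded and uniformly nondegenerate. For a Brownian motion $B$ we have $d|X|=dB+(1+\frac{3}{2|X|})\,dt$, so $X$ never hits $0$. It\^o's formula for $\log|X|$ gives $\E\int_0^T|X_t|^{-2}dt<\infty$.

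By homogeneity, $\nabla^2w(\vartheta)x=\nabla w(x)$ and $\nabla^2\pt_kw(\vartheta)\,\vartheta=0$. Differentiating the equation for $w$ then gives $a^{ij}\pt_i\pt_j\pt_kw=0$. These three identities show that, for $L$ as in \eqref{Lw}, the function $L-\D_tw$ and its full differential vanish along $X$. So $w$ is the principal function of $X$.

The process is stationary for all variations. Indeed, let $w_n=(1-\chi(nx))\,w$, where $\chi$ is smooth, supported in the unit ball and equal to $1$ near $0$. Then $\dot m(\D_tw_n)=0$, as in the proof of (ii). Along $X$, the function $f_n=L-\D_tw_n$ satisfies
$$|f_n|+|df_n|\le C|x|^{-1}1_{\{|x|\le1/n\}},$$
and the right-hand side tends to $0$ in $L^2(m)$. Hence $\delta\Act=\dot m(f_n)\to0$. So the class $W^{1,2}_{\infty,\mathrm{loc}}$ in Theorem \ref{thm-main}.(i) cannot be replaced by a class of classical solutions.
\end{example}

\subsection{Noether's theorem and its converse}

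Let $V=V^0(t)\pt_t+\bar V$ be a projectable vector field on $[0,T)\times M$, with stochastic prolongation $jV$ \cite[Section 4]{HZ}. Assume that $jV$ is tangent to $[0,T)\times\C$, which is automatic in the free case.

\begin{corollary}
Let $X$ have a smooth principal function $S$, let $E=\langle d^2S,jX\rangle-L$ be its energy, and let $\Phi$ be smooth on $[0,T)\times M$. Then $p(\bar V)-V^0E-\Phi$ is a local martingale along $X$ if and only if
$$jV(L)+\dot V^0L=\D_t\Phi\qquad m\text{-a.e.}$$
\end{corollary}

\begin{proof}
Let $\psi_\e$ be the flow of $V$, and $\psi^0_\e$ its time component. By the definition of prolongations, $\dot\psi^0_\e\,(\D_tS)\circ j\psi_\e=\D_t(S\circ\psi_\e)$. Differentiating in $\e$ gives
$$jV(\D_tS)+\dot V^0\D_tS=\D_t(VS).$$
By the proof of Theorem \ref{thm-main}.(ii), we may replace $\D_tS$ by $L$ on the left-hand side, $m$-a.e. By \eqref{Cara}, $VS=p(\bar V)-V^0E$ along $X$. So the drift of the process in the statement is $jV(L)+\dot V^0L-\D_t\Phi$.
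\end{proof}

\end{document}
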